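\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\m}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Two-way prime races and zeros off the critical line]{Two-way prime number races and zeros off the critical line: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(X)$ be nondecreasing. We show that a hypothetical set of simple, nonreal zeros of a Dirichlet $L$-function off the critical line can force the set of $x\le X$ with $\pi(x;q,a)>\pi(x;q,b)$ to have measure $O(X/H(X))$ if $\int^\infty \log H(X)\,dX/(X\log^2X)$ converges, and that this condition is necessary. As a consequence, the set of $x\le X$ with $\pi(x)>\li(x)$ unconditionally has measure $X^{1-o(1)}$.
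\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge3$, let $a$ and $b$ be distinct reduced residues modulo $q$, and write $\pi(x;q,a)$ for the number of primes up to $x$ in the class $a$. The race between $a$ and $b$ is described by the set
\[
P_{q;a,b}=\{x\ge2:\ \pi(x;q,a)>\pi(x;q,b)\};
\]
see \cite{GM} for a survey. For $\mathcal S\subset\R$ we put $\mathcal S(X)=\mathcal S\cap[2,X]$. Rubinstein and Sarnak \cite{RS} proved that $P_{q;a,b}$ has positive logarithmic density if the Generalized Riemann Hypothesis (GRH) holds and the nonnegative ordinates of the zeros are linearly independent over $\mathbb Q$.

Ford and Konyagin \cite{FK,FK2} found hypothetical configurations of zeros off the critical line which would exclude, for all large $x$, some orderings in a race with three or more contestants. Two-way races were treated by Ford, Konyagin and Lamzouri \cite{FKL}. They constructed a multiset of hypothetical zeros of one $L$-function which forces
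$\m(P_{q;a,b}(X))=o(X)$. The exceptional set in their proof has measure $O(X(\log X)^{-1/32})$. Their zeros have unbounded multiplicities, their ordinates form long arithmetic progressions, and there are $O((\log T)^{5/4})$ of them up to height $T$.

In this paper we determine how small $P_{q;a,b}$ can be made by nonreal zeros off the critical line. We also show that neither multiple zeros nor linear relations among the ordinates are needed. Call a function $H:[1,\infty)\to[2,\infty)$ \emph{admissible} if it is nondecreasing and unbounded, and
\begin{equation}\label{adm}
\int_2^\infty\frac{\log H(X)}{X\log^2X}\,dX<\infty .
\end{equation}
For example, $H(X)=\exp\big(\log X/(\log\log X)^{B}\big)$ (for large $X$) is admissible exactly when $B>1$. Given $\frac12<\sigma<1$ and $0<\delta<\sigma-\frac12$, let
\[
\cR=\{s:\ \re s\ge\sigma-\delta,\ \im s\ge0\}.
\]

\begin{thm}\label{T1}
Let $\chi$ be a character modulo $q$ with $\chi(a)\neq\chi(b)$. Put $\xi=\arg(\chi(a)-\chi(b))\in[0,2\pi)$ and $\tau=i(\xi-\pi/2)$. Let $H$ be admissible, let $A>0$, and let $\cB=\cB(\tau,\sigma,\delta,A,H)$ be any of the sets constructed in Section \ref{sec:con}. Suppose that the zeros of $L(s,\chi)$ in $\cR$ are simple and form the set $\cB$, and that $L(s,\chi')$ has no zeros in $\cR$ for the other nonprincipal characters $\chi'$ modulo $q$. Then
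\begin{equation}\label{small}
\m(P_{q;a,b}(X))\ll\frac{X}{H(X)} .
\end{equation}
\end{thm}

{\bf Remarks.} The points of $\cB$ have real parts in $(\sigma-\delta,\sigma)$ and ordinates greater than $A$. The gaps between consecutive ordinates tend to infinity, and the ordinates may be taken linearly independent over $\mathbb Q$. The number $N_\cB(T)$ of points of $\cB$ up to height $T$ is $T^{o(1)}$, well within the known zero density estimates. If $H(X)=2+(\log X)^B$ with $B>0$, then
\begin{equation}\label{thin}
N_\cB(T)\ll(\log T)^B(\log\log T)^{2B}.
\end{equation}
For density zero alone it is enough that $N_\cB(T)/\log\log T$ be allowed to tend to infinity, however slowly. Since $\sigma$ may be arbitrarily close to $\frac12$, these configurations are not excluded by a zero-free half-plane such as $\re s>\frac78$, which is the subject of the recent preprint \cite{OA}. If several characters are used, the same proof forces any prescribed ordering of all $\phi(q)$ functions $\pi(x;q,a)$ for $x\le X$, outside a set of measure $O(X/H(X))$; see the end of Section \ref{sec:T1}.

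Our second theorem shows that \eqref{adm} cannot be weakened. For $\re\rho>0$ let $m(\rho,\chi)$ be the order of vanishing of $L(s,\chi)$ at $\rho$, and put
\[
c(\rho)=-\sum_{\chi\ne\chi_0}(\overline\chi(a)-\overline\chi(b))\,m(\rho,\chi),
\qquad
\Theta=\sup\{\re\rho:\ c(\rho)\ne0\}.
\]
Thus $\Theta>\frac12$ means that some zero off the critical line takes part in the race.

\begin{thm}\label{T2}
Suppose that $\Theta>\frac12$ and $c(\Theta)=0$. Then, for some $X_0$,
\begin{equation}\label{logint}
\int_{X_0}^\infty\log\left(\frac{X}{\m(P_{q;a,b}(X))}\right)\frac{dX}{X\log^2X}<\infty .
\end{equation}
Moreover, $\m(P_{q;a,b}(X))=X^{1-o(1)}$ as $X\to\infty$.
\end{thm}

The condition $c(\Theta)=0$ holds if the $L$-functions modulo $q$ have no real zeros in $(\frac12,1)$. Some such condition is needed, because a dominant real zero would decide the race for all large $x$. The hypotheses of Theorem \ref{T2} hold if the set $\cB$ in Theorem \ref{T1} is replaced by \emph{any} nonempty multiset of nonreal points of $\cR$, and then \eqref{small} is false whenever the integral in \eqref{adm} diverges. So the bound
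\[
\m(P_{q;a,b}(X))\ll X\exp\left(-\frac{\log X}{(\log\log X)^{B}}\right)
\]
can be forced in this way for every $B>1$, but not for $B=1$. We make no claim about races with $\Theta\le\frac12$.

For thin sets of zeros, the saving $H(X)$ is also limited by the number of zeros.

\begin{thm}\label{T3}
Suppose that $\frac12<\sigma_1<\Theta$ and $c(\Theta)=0$. Let $N(T)$ be the number of distinct $\rho$ with $c(\rho)\ne0$, $\re\rho>\sigma_1$ and $|\im\rho|\le T$. If $N(T)\ll T^{1/3}$, then
\[
\limsup_{X\to\infty}\frac{N(X)\m(P_{q;a,b}(X))}{X}>0 .
\]
\end{thm}

Hence the exponent of $\log T$ in \eqref{thin} is best possible. With $O((\log T)^{5/4})$ zeros, as in \cite{FKL}, one can force $\m(P_{q;a,b}(X))\ll X(\log X)^{-B}$ for every $B<\frac54$ and for no $B>\frac54$.

The same arguments apply to the sets
\[
P_+=\{x\ge2:\pi(x)>\li(x)\},\qquad P_-=\{x\ge2:\pi(x)<\li(x)\}.
\]
Both are unbounded by Littlewood's theorem \cite{Li}. Kaczorowski \cite{Ka} proved that both have positive lower density if the Riemann Hypothesis is true. Here the lower bound therefore needs no hypothesis.

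\begin{thm}\label{T4}
\textup{(i)} Unconditionally, \eqref{logint} holds with $P_+$ or $P_-$ in place of $P_{q;a,b}$, and $\m(P_\pm(X))=X^{1-o(1)}$ as $X\to\infty$.

\textup{(ii)} Let $H$ be admissible. If the zeros of $\zeta(s)$ in $\cR$ are simple and form a set $\cB(\mp i\pi/2,\sigma,\delta,A,H)$, then $\m(P_\pm(X))\ll X/H(X)$.
\end{thm}

The closest earlier lower bounds known to us come from a quantitative form of Landau's oscillation theorem, due to Kaczorowski and Szyd\l o \cite{KS} and extended by Mahatab and Mukhopadhyay \cite{MM}. In this way Mahatab \cite[\S2.4]{Ma} showed that $\psi(x)-x$ takes each sign on a subset of $[X,2X]$ of measure $\gg X^{1-\eps}$, for some unbounded sequence of $X$. For individual large values of $\psi(x)-x$ caused by a zero off the critical line, see Schlage-Puchta \cite{SP} and the work of Tur\'an and Pintz cited there.

From \cite{FKL} we take the idea of using blocks of zeros which dominate one after another, each with nearly equally spaced ordinates and a small shift to correct the phase. There the multiplicities produce a Fej\'er kernel. We vary the real parts within a block instead, and obtain a kernel which imitates the Koebe function $z/(1-z)^2$. This function is negative on the unit circle, and the sign of the real part of our kernel survives a small but fixed error in the phase. For Theorem \ref{T2} we show that a race can be very one-sided at one scale only if the exponent of growth of its error term increases at the following scales. This exponent is at most $1$, so the increments are summable.

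\section{The construction of $\cB$}\label{sec:con}

Let $\tau$ be a complex number with $\re\tau\le0$. Let $\eta>0$ be sufficiently small in terms of $q$, and for $j\ge1$ put
\[
U_j=(1+\eta)^j,\qquad L_j=\lceil H(\exp U_{j+3})\rceil .
\]
Since $H$ is nondecreasing, \eqref{adm} gives $\sum_j(\log L_{j+1})/U_j<\infty$. Choose $\omega_j\ge1$ tending to infinity so slowly that $\sum_j\omega_j(\log L_{j+1})/U_j<\infty$, and define
\[
d_j=\frac{U_j}{j^2}+\omega_j\log L_{j+1},\qquad
\g_j=\exp(d_1+\dots+d_j),\qquad
\delta_j=\sum_{l>j}\frac{d_l}{U_l}.
\]
Then $\delta_j\to0$ and
\begin{equation}\label{dj}
\log(U_jL_{j+1})=o(d_j)\qquad(j\to\infty).
\end{equation}
Let $h(y)=y^2(1-y)^3$. For $1\le k<L_j$ choose any complex numbers $\eps_{j,k}$ with $|\eps_{j,k}|\le1/\g_j$ and $\re\eps_{j,k}\le0$, and put
\begin{equation}\label{rho}
\rho_{j,k}=\sigma-\delta_j+ik\g_j+\frac{\tau+\log h(k/L_j)}{U_j}+\eps_{j,k}.
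\end{equation}
We have $0<-\log h(k/L_j)\le5\log L_j=o(U_j)$, so $\re\rho_{j,k}$ tends to $\sigma$ from below as $j\to\infty$. Also $\g_{j+1}\ge L_j\g_j$ for large $j$, by \eqref{dj}, so the gaps between the ordinates tend to infinity. Take $j_0$ so large that the points $\rho_{j,k}$ with $j\ge j_0$ are distinct, have real part greater than $\sigma-\delta$, and have ordinate greater than $\max(A,\g_j/2)$. We set
\[
\cB(\tau,\sigma,\delta,A,H)=\{\rho_{j,k}:\ j\ge j_0,\ 1\le k<L_j\},
\]
and call the points with a given $j$ the $j$-th \emph{block}.

Choosing the $\eps_{j,k}$ one at a time, and avoiding countably many values of $\im\eps_{j,k}$ at each step, we can make the ordinates linearly independent over $\mathbb Q$. If $\g_j/2\le T<\g_{j+1}/2$, then $N_\cB(T)\le L_1+\dots+L_j$ and $U_j/j^2\le d_j\le\log2T$. By \eqref{dj}, $N_\cB(T)=T^{o(1)}$. Furthermore $j\ll\log\log T$ and $U_{j+3}\ll\log T(\log\log T)^2$. This gives \eqref{thin}, and in general
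\[
N_\cB(T)\ll H\big(T^{(\log\log T)^3}\big)\log\log T .
\]
This proves the assertions about $\cB$ made after Theorem \ref{T1}.

\section{Preliminary Results}

Implied constants may depend on $q$ and on the other fixed parameters. For real $u$ let
\[
\Delta(u)=\phi(q)\big(\pi(e^u;q,a)-\pi(e^u;q,b)\big),\qquad
\Psi(u)=u\Delta(u)-\int_0^u\Delta(v)\,dv .
\]
For $\frac12<\sigma_0<1$ let $Z=Z(\sigma_0)$ be the set of $\rho$ with $c(\rho)\neq0$ and $\re\rho>\sigma_0$. Note that $c(\overline\rho)=\overline{c(\rho)}$. The classical bound for the number of zeros in a horizontal strip of bounded height \cite[Ch.~16]{Da} gives
\begin{equation}\label{local}
\sum_{\rho\in Z,\ |\im\rho-T|\le2}(1+|c(\rho)|)\ll_q\log(|T|+2).
\end{equation}
By the zero density theorem \cite[Theorem 12.1]{Mo}, there is a $\theta<1$, depending on $\sigma_0$, such that $L(s,\chi)$ has $O(T^\theta)$ zeros with $\re s>\sigma_0$ and $|\im s|\le T$, counted with multiplicity. Hence, for some $\kappa=\kappa(\sigma_0)\in(0,\frac16]$,
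\begin{equation}\label{density}
\sum_{\rho\in Z}(1+|c(\rho)|)\,|\rho|^{-1+3\kappa}<\infty .
\end{equation}
In particular the series
\[
S(u)=\sum_{\rho\in Z}c(\rho)\frac{e^{\rho u}}{\rho}
\]
converges absolutely, and its sum is real. We use the following variant of the explicit formula in \cite[Lemma 1.1]{FK}.

\begin{lem}\label{EF}
For all real $u$ we have $\Psi(u)=S(u)+O((1+u^2)e^{\sigma_0u})$. For $u\ge1$,
\begin{align}
u\Delta(u)&=S(u)+u\int_1^u\frac{S(v)}{v^2}\,dv+O(u^2e^{\sigma_0u})\label{EF1}\\
&=\sum_{\rho\in Z}c(\rho)\frac{e^{\rho u}}{\rho}\left(1+O\left(\frac1{u|\rho|}\right)\right)+O(u^2e^{\sigma_0u}).\label{EF2}
\end{align}
\end{lem}

\begin{proof}
For $u<\log2$ we have $\Psi(u)=0$ and $S(u)\ll e^{\sigma_0u}$. Let $x=e^u\ge2$. By partial summation,
\[
\Psi(u)=\phi(q)\big(\theta(x;q,a)-\theta(x;q,b)\big)=\sum_{\chi\ne\chi_0}(\overline\chi(a)-\overline\chi(b))\psi(x,\chi)+O(x^{1/2}).
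\]
Apply the explicit formula for $\psi(x,\chi)$ \cite[Ch.~19]{Da}, truncated at height $T=x^{1/\kappa}$. The zeros with real part at most $\sigma_0$ contribute $O(x^{\sigma_0}\log^2x)$. By \eqref{density}, the terms of $S(u)$ with $|\im\rho|>T$ contribute $O(xT^{-3\kappa})=O(1)$. This proves the first assertion. Now \eqref{EF1} follows from the identity $\Delta(u)=\Psi(u)/u+\int_{\log2}^u\Psi(v)v^{-2}dv$. Integration by parts gives $\int_1^ue^{\rho v}v^{-2}dv\ll|e^{\rho u}|/(|\rho|u^2)$ for $\rho\in Z$, and \eqref{EF2} follows.
\end{proof}

The next proposition replaces the Fej\'er kernel estimate of \cite{FKL}. As usual, $\|t\|$ is the distance from $t$ to $\mathbb Z$.

\begin{pro}\label{kernel}
Let $L\ge2$ be an integer, $\frac34\le\lambda\le\frac54$ and $K\ge1$. Define
\[
F_{L,\lambda}(t)=\sum_{k=1}^{L-1}\frac{h(k/L)^\lambda}{k}\,e^{ikt}.
\]
If $\|t/2\pi\|\ge K/L$, then there is a real number $M\gg L^{-3}$ such that
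\[
F_{L,\lambda}(t)=-M\left(1+O\big(|\lambda-1|+K^{-1/2}\big)\right).
\]
The implied constants are absolute.
\end{pro}

\begin{proof}
Let $f(y)=y^{2\lambda-1}(1-y)^{3\lambda}$ on $[0,1]$ and $f(y)=0$ elsewhere, and write $\widehat f(z)=\int f(y)e^{izy}dy$. Let $f_0(y)=y^{2\lambda-1}e^{-3\lambda y}$ for $y>0$ and $f_0(y)=0$ otherwise, so that
\[
\widehat{f_0}(z)=\Gamma(2\lambda)(3\lambda-iz)^{-2\lambda}.
\]
On $[0,\frac12]$, the difference $f-f_0$ is $y^{2\lambda+1}$ times a smooth function. Since $2\lambda+1\ge\frac52$ and $3\lambda\ge\frac94$, the second derivative of $f-f_0$ is absolutely continuous on $\R$, and the third derivative has $L^1$ norm $O(1)$. Hence $\widehat f(z)-\widehat{f_0}(z)\ll|z|^{-3}\le|z|^{-2\lambda-1/2}$ for real $z$ with $|z|\ge1$. For such $z$ we obtain
\begin{align*}
\widehat f(z)&=\Gamma(2\lambda)|z|^{-2\lambda}\left(e^{\pm i\pi\lambda}+O(|z|^{-1/2})\right)\\
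&=-\Gamma(2\lambda)|z|^{-2\lambda}\left(1+O\big(|\lambda-1|+|z|^{-1/2}\big)\right).
\end{align*}
As $f$ is continuous with compact support and $2\lambda>1$, Poisson summation gives
\[
F_{L,\lambda}(t)=\frac1L\sum_{k\in\mathbb Z}f(k/L)e^{ikt}=\sum_{n\in\mathbb Z}\widehat f\big(L(t+2\pi n)\big).
\]
Here $|L(t+2\pi n)|\ge K$ for every $n$. The result follows with
\[
M=\Gamma(2\lambda)\sum_n|L(t+2\pi n)|^{-2\lambda}\ge\Gamma(2\lambda)(\pi L)^{-2\lambda}.\qedhere
\]
\end{proof}

For the lower bounds we need three facts about exponential sums
\begin{equation}\label{expsum}
p(u)=\sum_{k=1}^nc_ke^{\lambda_ku}\qquad(n\ge1,\ c_k,\lambda_k\in\mathbb C).
\end{equation}
The first is Nazarov's form of Tur\'an's lemma \cite{Na}. There is an absolute constant $C_0\ge1$ such that, if $I$ is an interval and $E\subset I$ has positive measure, then
\begin{equation}\label{Nazarov}
\sup_I|p|\le\exp\Big(\m(I)\max_k|\re\lambda_k|\Big)\left(\frac{C_0\m(I)}{\m(E)}\right)^{n-1}\sup_E|p| .
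\end{equation}
The second is a special case of the inequality of Borwein and Erd\'elyi \cite{BE} for shift invariant spaces:
\begin{equation}\label{BE}
|p(u)|\le8n\int_{u-1}^{u+1}|p(v)|\,dv .
\end{equation}
The third bounds the fastest growing terms of $p$ by the later values of $p$. Its proof uses the interpolation device of Tur\'an's power sum method \cite{Tu}.

\begin{pro}\label{split}
Let $p$ be as in \eqref{expsum}, and let $V>0$, $y\ge0$ and $\alpha\in\R$. Suppose that $|p(v)|\le e^{\alpha v}$ for $V\le v\le\frac54V$. Then there is an $\alpha'$ with $y/V\le\alpha'-\alpha\le(y+4n)/V$ such that
\[
\Big|\sum_{\re\lambda_k>\alpha'}c_ke^{\lambda_ku}\Big|\le e^{\alpha'u+6n-y}\qquad\text{for all }u<V .
\]
\end{pro}

\begin{proof}
Let $\ell=V/(4n)$, so that the permitted range of $\alpha'$ has length $1/\ell$. Put $z_k=e^{(\lambda_k-\alpha')\ell}$. Since $\int_\R\log\coth(|t|/2)\,dt=\pi^2/2<5$, averaging the logarithm over this range yields an $\alpha'$ for which no $z_k$ has modulus $1$ and
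\[
\prod_{k=1}^n\frac{1+|z_k|}{|1-|z_k||}=\prod_{k=1}^n\coth\frac{\ell\,|\re\lambda_k-\alpha'|}2\le e^{5n}.
\]
Given $u<V$, let $N\ge1$ be the least integer with $u+N\ell\ge V$. Put $R(z)=\prod_k(z-z_k)$ and
\[
Q(z)=\sum_{l=0}^{n-1}q_lz^l=\frac1{2\pi i}\oint_{|s|=1}\frac{R(s)-R(z)}{(z-s)R(s)}\,s^{-N}ds .
\]
The moduli of the coefficients of $R$ have sum at most $\prod(1+|z_k|)$, and $|R(s)|\ge\prod|1-|z_k||$ on the contour. Hence $\sum_l|q_l|\le ne^{5n}\le e^{6n}$. Also
\[
Q(z_k)=\frac1{2\pi i}\oint_{|s|=1}\frac{s^{-N}}{z_k-s}\,ds=
\begin{cases}z_k^{-N}&\text{if }|z_k|>1,\\ 0&\text{if }|z_k|<1.\end{cases}
\]
The points $v_l=u+(N+l)\ell$ with $0\le l<n$ lie in $[V,\frac54V]$, and
\[
\sum_{\re\lambda_k>\alpha'}c_ke^{(\lambda_k-\alpha')u}
=\sum_kc_ke^{(\lambda_k-\alpha')u}z_k^NQ(z_k)=\sum_lq_l\,p(v_l)e^{-\alpha'v_l}.
\]
Since $|p(v_l)|e^{-\alpha'v_l}\le e^{-y}$, the proposition follows.
\end{proof}

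\section{Proof of Theorem \ref{T1}}\label{sec:T1}

It costs nothing to allow several characters. Let $\cC$ be a set of nonprincipal characters modulo $q$. Suppose that for $\chi\in\cC$ the zeros of $L(s,\chi)$ in $\cR$ are simple and form a set $\cB(\tau_\chi,\sigma,\delta,A,H)$, with the same $\eta$, $\omega_j$ and $j_0$ for each $\chi$. Suppose also that the other nonprincipal $L$-functions have no zeros in $\cR$. Put
\[
c_\chi=\overline\chi(a)-\overline\chi(b),\qquad Q(\lambda)=i\sum_{\chi\in\cC}c_\chi e^{\tau_\chi\lambda}.
\]
We show that if $\re Q(1)>0$ and $\eta$ is small enough in terms of the $c_\chi$ and $\tau_\chi$, then
\begin{equation}\label{goal}
\m\{x\in[2,X]:\ \Delta(\log x)\ge0\}\ll X/H(X).
\end{equation}
In Theorem \ref{T1} we have $\cC=\{\chi\}$ and $Q(1)=|\chi(a)-\chi(b)|$, so this suffices.

Let $J$ be large and $U_J\le u\le U_{J+1}$. By \eqref{EF2} with $\sigma_0=\sigma-\delta$,
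\begin{equation}\label{blocks}
u\Delta(u)=\sum_{j\ge j_0}T_j+O(u^2e^{(\sigma-\delta)u}),
\end{equation}
where, with $\rho$ running over the $j$-th block of zeros of $L(s,\chi)$,
\[
T_j=-2\re\sum_{\chi\in\cC}c_\chi\sum_\rho\frac{e^{\rho u}}\rho\left(1+O(1/\g_j)\right).
\]
Put $E_j=e^{-\delta_ju}/\g_j$. Since $\re\rho\le\sigma-\delta_j$ in the $j$-th block, we have $T_j\ll e^{\sigma u}L_jE_j$. Moreover
\begin{equation}\label{ratio}
\frac{E_j}{E_{j-1}}=\exp\left(d_j\Big(\frac u{U_j}-1\Big)\right),
\end{equation}
so $E_j$ is nondecreasing for $j\le J$ and nonincreasing for $j\ge J$.

We first dispose of the blocks with $|j-J|\ge2$. If $j\ge J+2$, then \eqref{ratio} and \eqref{dj} give
\[
L_jE_j\le L_je^{-\eta d_j/2}E_J\le U_j^{-1}L_j^{-3}E_J\le U_j^{-1}L_J^{-3}E_J .
\]
Similarly,
\[
\sum_{j\le J-2}L_jE_j\le JL_Je^{-\eta d_{J-1}}E_J=o(L_J^{-3}E_J).
\]
For each fixed $j$ we have $E_J\ge e^{-\delta_ju}/\g_j$. Since $\delta_j\to0$ and $\log L_J=o(u)$, it follows that $L_J^{-3}E_J=e^{-o(u)}$. Thus \eqref{blocks} becomes
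\begin{equation}\label{three}
u\Delta(u)=T_{J-1}+T_J+T_{J+1}+o(e^{\sigma u}L_J^{-3}E_J).
\end{equation}

Now let $|j-J|\le1$ and $\lambda=u/U_j$, so that $|\lambda-1|\le3\eta$. By \eqref{rho}, the $k$-th point $\rho$ of the $j$-th block for $\chi$ satisfies
\[
\frac{e^{\rho u}}{\rho}=e^{\sigma u}E_j\,e^{\tau_\chi\lambda}\,\frac{h(k/L_j)^\lambda e^{ik\g_ju}}{ik}\left(1+O(u/\g_j)\right).
\]
By \eqref{dj} we have $uL_j/\g_j=o(L_j^{-3})$, and therefore
\[
T_j=2e^{\sigma u}E_j\left(\re\big(Q(\lambda)F_{L_j,\lambda}(\g_ju)\big)+o(L_j^{-3})\right).
\]
Let $K$ be a large constant, and suppose that
\begin{equation}\label{good}
\|\g_ju/2\pi\|\ge K/L_j\qquad(j=J-1,J,J+1).
\end{equation}
Proposition \ref{kernel} then gives, with $M\gg L_j^{-3}$,
\[
\re\big(Q(\lambda)F_{L_j,\lambda}(\g_ju)\big)=-M\left(\re Q(1)+O(\eta+K^{-1/2})\right)\le-\tfrac12M\re Q(1).
\]
Hence $T_{J-1}$, $T_J$ and $T_{J+1}$ are negative, and $-T_J\gg e^{\sigma u}L_J^{-3}E_J$. By \eqref{three}, $\Delta(u)<0$.

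It remains to measure the set where \eqref{good} fails. Let $\g\ge1$ and $0<\eps\le1$. As in \cite{FKL}, the $x\in[1,X]$ with $\|\g\log x/2\pi\|\le\eps$ are covered by intervals of length $O(\eps\g^{-1}e^{2\pi n/\g})$, where $0\le n\le1+\g\log X/2\pi$. Their total length is $O(\eps X)$. If $U_J\le\log X\le U_{J+1}$, we apply the above argument on $[U_{J-1},U_J]$ and on $[U_J,U_{J+1}]$. The left side of \eqref{goal} is then
\[
\ll\exp(U_{J-1})+\sum_{j=J-2}^{J+1}\frac X{L_j}\ll X^{1/(1+\eta)}+\frac X{H(X)},
\]
because $L_{J-2}\ge H(\exp U_{J+1})\ge H(X)$. Finally, \eqref{adm} implies $H(X)=X^{o(1)}$. This proves \eqref{goal}, and with it Theorem \ref{T1}. \qed

\medskip

{\bf Remark.} Let $a_1,\dots,a_r$ be the reduced residues modulo $q$ in any order. Put $z_\chi=r^{-2}\sum_{l}l\chi(a_l)$, so that $|z_\chi|\le1$ and $\sum_\chi z_\chi\overline\chi(a_l)=l/r$. Let $\cC$ consist of the $\chi\ne\chi_0$ with $z_\chi\ne0$, and let $\tau_\chi$ be the principal logarithm of $z_\chi/i$. For $(a,b)=(a_{l+1},a_l)$ we get $Q(1)=1/r$. By \eqref{goal}, this configuration of zeros forces $\pi(x;q,a_1)>\dots>\pi(x;q,a_r)$ for all $x\le X$ outside a set of measure $O(X/H(X))$.

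\section{Proof of Theorem \ref{T2}}\label{sec:T2}

Write $P=P_{q;a,b}$. Suppose first that $c(\rho)\ne0$ for some $\rho$ with $\re\rho=\Theta$. By \eqref{EF2} and dominated convergence,
\[
ue^{-\Theta u}\Delta(u)=F(u)+o(1),\qquad\text{where }F(u)=\sum_{\re\rho=\Theta}\frac{c(\rho)}\rho e^{iu\im\rho}.
\]
The function $F$ is real, uniformly almost periodic and not identically zero. Its mean value is zero because $c(\Theta)=0$, so it takes a positive value. Hence there is an $\eps>0$ such that every interval of length $1/\eps$ contains an interval of length $\eps$ on which $F>\eps$. This gives $\m(P(X))\gg X$ for large $X$, which is stronger than both Theorem \ref{T2} and Theorem \ref{T3}.

From now on, assume that $\re\rho<\Theta$ whenever $c(\rho)\ne0$. Fix $\sigma_1\in(\frac12,\Theta)$ and $\kappa=\kappa(\sigma_1)$. We take $Z=Z(\sigma_0)$, where $\sigma_0\in[\sigma_1,\Theta)$ is fixed and sufficiently close to $\Theta$. Our assumption and \eqref{density} show that
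\begin{equation}\label{escape}
\min_{\rho\in Z}|\im\rho|\to\infty\quad\text{and}\quad\sum_{\rho\in Z}\frac1{|\rho|}\to0\qquad\text{as }\sigma_0\to\Theta .
\end{equation}
Define
\[
w(v)=\min(e^{-v/4},e^{-2v}),\qquad Y(u)=\int_\R|S(u+v)|w(v)\,dv,
\]
and
\[
\mu(u)=\int_{\{v:\ \Delta(v)>0\}}e^{-|v-u|/4}\,dv .
\]
We shall often use the inequality
\begin{equation}\label{w}
e^{\beta v}w(v)\le e^{-|v|/4}\qquad(\tfrac12\le\beta\le\tfrac32).
\end{equation}

\subsection{Local averages}

The first lemma says that the local mean of $S$ is small compared with $Y$, and that $Y$ controls the part of $S$ coming from each short range of ordinates. We use test functions whose transforms vanish at the zeros, in the spirit of Pintz \cite{Pi}.

\begin{lem}\label{bands}
If $\sigma_0$ is close enough to $\Theta$, then the following hold.

\textup{(i)} For all real $u$, $\left|\int_\R S(u+v)w(v)\,dv\right|\le\frac16Y(u)$.

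\textup{(ii)} There are a constant $C$ and numbers $t_m\in(m,m+1)$ for $m\ge2$, none of them an ordinate of a point of $Z$, such that the sums
\[
p_m(u)=\sum_{\rho\in Z_m}c(\rho)\frac{e^{\rho u}}\rho,\qquad Z_m=\{\rho\in Z:\ t_m<\im\rho<t_{m+1}\},
\]
satisfy $|p_m(u)|\le m^CY(u)$ for all real $u$.
\end{lem}

\begin{proof}
Let $\Phi$ be analytic for $\re s>0$, with $\Phi(s)\ll|s|^{-2}$ in the strip $\frac14\le\re s\le2$. Let $\|\Phi\|$ be the larger of the integrals of $|\Phi|$ along the two edges of the strip. The function
\[
k(v)=\frac1{2\pi i}\int_{\re s=x}\Phi(s)e^{-sv}ds
\]
does not depend on $x\in[\frac14,2]$, so $|k(v)|\le\|\Phi\|w(v)$. By Fourier inversion, $\int k(v)e^{\rho v}dv=\Phi(\rho)$ for $\rho\in Z$. Integrating $S(u+v)k(v)$ term by term, we get
\begin{equation}\label{mult}
\Big|\sum_{\rho\in Z}c(\rho)\Phi(\rho)\frac{e^{\rho u}}\rho\Big|\le\|\Phi\|\,Y(u).
\end{equation}
By \eqref{density}, the Blaschke product
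\[
G(s)=\prod_{\rho\in Z}\frac{s-\rho}{s+\overline\rho}=\prod_{\rho\in Z}\left(1-\frac{2\re\rho}{s+\overline\rho}\right)
\]
converges locally uniformly for $\re s>0$. There $|G|\le1$, and the zeros of $G$ are simple and form the set $Z$.

(i) Let $W(s)=(s-\frac14)^{-1}+(2-s)^{-1}$, which equals $\int e^{sv}w(v)\,dv$ inside the strip. Take
\[
\Phi(s)=W(s)\left(1-\frac{G(s)}{G(1/4)}\right)\left(1-\frac{G(s)}{G(2)}\right).
\]
The singularities at $\frac14$ and $2$ are removable. Since $\Phi=W$ on $Z$, the sum in \eqref{mult} equals $\int S(u+v)w(v)\,dv$. As $\sigma_0\to\Theta$, \eqref{escape} shows that $G\to1$ locally uniformly. Hence $\Phi\to0$ locally uniformly, where near $\frac14$ and $2$ we use the maximum principle. Also $\Phi(s)\ll|s|^{-2}$ for $|\im s|\ge1$ in the strip, uniformly for $\sigma_0$ near $\Theta$. Thus $\|\Phi\|\to0$, and (i) follows.

(ii) For $\frac13\le x\le\frac32$ we have
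\begin{equation}\label{logG}
-\log|G(x+it)|\le\frac12\sum_{\rho\in Z}\log\left(1+\frac6{(x-\re\rho)^2+(t-\im\rho)^2}\right).
\end{equation}
By \eqref{local},
\[
\int_m^{m+1}\sum_{\rho\in Z}\log\left(1+\frac6{(t-\im\rho)^2}\right)dt\ll\sum_{\rho\in Z}\frac1{1+(m-\im\rho)^2}\ll\log m .
\]
Choose $t_m\in(m,m+1)$ at which the integrand is $O(\log m)$. Let $\Gamma$ be the boundary of the rectangle $\frac13\le\re z\le\frac32$, $t_m\le\im z\le t_{m+1}$. Then \eqref{logG} gives $|G|\ge m^{-O(1)}$ on $\Gamma$; on the vertical sides we use $|x-\re\rho|\ge\frac16$. Take
\[
\Phi(s)=\frac{G(s)}s\sum_{\rho\in Z_m}\frac{\rho}{G'(\rho)(s-\rho)} .
\]
Then $\Phi=1$ on $Z_m$ and $\Phi=0$ on $Z\setminus Z_m$. If $\re s\in\{\frac14,2\}$ and $t=\im s$, the residue theorem gives
\[
\Phi(s)=\frac{G(s)}{2\pi is}\oint_\Gamma\frac{z\,dz}{G(z)(s-z)}\ll\frac{m^{O(1)}}{(1+|t|)(1+|t-m|)} .
\]
Hence $\|\Phi\|\le m^{O(1)}$, and (ii) follows from \eqref{mult}.
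\end{proof}

\begin{lem}\label{positive}
Let $\Delta^+=\max(\Delta,0)$. For $u\ge1$,
\[
Y(u)\ll\int_8^\infty v\Delta^+(v)w(v-u)\,dv+u^2e^{\sigma_0u}.
\]
\end{lem}

\begin{proof}
Put $w_0(v)=w(v-u)$ and $w_1(v)=vw_0(v)-\int_v^\infty w_0$. Since $w(v+t)\le e^{-t/4}w(v)$ for $t\ge0$, we have $\int_v^\infty w_0\le4w_0(v)$. The definition of $\Psi$ and Fubini's theorem give
\[
\int\Psi w_0=\int\Delta w_1,\qquad\int|\Psi|w_0\le\int|\Delta(v)|(v+4)w_0(v)\,dv .
\]
The range $v\le8$ contributes $O(e^{u/4})$ to each right side. For $v\ge8$ we have $\frac13(v+4)w_0\le w_1\le vw_0$. By Lemma \ref{EF} and \eqref{w}, replacing $\Psi$ by $S$ changes each left side by $O(u^2e^{\sigma_0u})$. Using Lemma \ref{bands}(i), we obtain
\[
2\int_8^\infty v\Delta^+w_0\,dv\ge\int_8^\infty(|\Delta|+\Delta)w_1\,dv\ge\tfrac13Y(u)-\tfrac16Y(u)-O(u^2e^{\sigma_0u}).\qedhere
\]
\end{proof}

\subsection{The exponent of growth}

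Let $\cM$ be the set of $m$ for which $Z_m$ is nonempty. By \eqref{local}, $\#Z_m\le C_1\log m$ with $C_1$ depending only on $q$. By \eqref{escape} and \eqref{local}, we may take $\sigma_0$ so close to $\Theta$ that $\Theta-\sigma_0\le\frac14$, that $S=2\re\sum_{m\in\cM}p_m$, and that
\begin{equation}\label{coeff}
m^\kappa\ge2,\qquad\sum_{\rho\in Z_m}\left|\frac{c(\rho)}\rho\right|\le m^{-1+\kappa}\qquad(m\in\cM).
\end{equation}
Let $V_j=(5/4)^j$ and $I_j=[V_j,V_{j+1}]$. Define $\alpha_j$ to be the least real number such that
\[
|p_m(u)|\le e^{\alpha_ju}\qquad\text{for all }m\in\cM\text{ and }u\in I_j .
\]
By \eqref{coeff}, $|p_m(u)|\le m^{-1+\kappa}e^u$ for $u\ge0$. Thus $\alpha_j\le1$, and equality holds in the definition of $\alpha_j$ for some $m=m_j\in\cM$ and $u=u_j\in I_j$.

Fix $m\in\cM$ for the moment, and let $\beta_m$ be the largest real part of a point of $Z_m$. Then $p_m(u)e^{-\beta_mu}$ differs by $o(1)$ from a nonzero trigonometric polynomial with real frequencies. Its mean square on $I_j$ therefore has a positive limit, and
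\begin{equation}\label{fixedm}
\liminf_{j\to\infty}\ \max_{u\in I_j}|p_m(u)|e^{-\beta_mu}>0 .
\end{equation}
Since $\beta_m>\sigma_0$, there is an $\eps_0\in(0,\frac1{20}]$ with $\alpha_j\ge\sigma_0+2\eps_0$ for all large $j$.

Fix an integer $r$ with $(5/4)^r\ge4(10C_1+1)/\kappa$, and put
\[
g_j=(\alpha_{j+r}-\alpha_j)V_{j+1}.
\]

\begin{lem}\label{growth}
For $j\ge1$ we have $g_j\ge\frac12\log m_j\ge1$, and uniformly in $j$,
\begin{equation}\label{upper}
S(u)\ll e^{\alpha_{j+r}u}\qquad(0\le u\le4V_j).
\end{equation}
Moreover, $\sum_jg_j/V_j<\infty$.
\end{lem}

\begin{proof}
Let $m\in\cM$ and $n=\#Z_m$. Apply Proposition \ref{split} to $p_m$ with $V=V_{j+r}$, $\alpha=\alpha_{j+r}$ and $y=6n+\log m$. Let $0\le u\le4V_j$. The terms of $p_m(u)$ with $\re\rho>\alpha'$ have a sum of modulus at most $m^{-1}e^{\alpha'u}$. By \eqref{coeff}, the other terms contribute at most $m^{-1+\kappa}e^{\alpha'u}$. By the choice of $r$,
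\[
(\alpha'-\alpha)u\le(10n+\log m)\frac{4V_j}{V_{j+r}}\le\kappa\log m .
\]
Consequently
\begin{equation}\label{pm}
|p_m(u)|\le m^{-1+3\kappa}e^{\alpha_{j+r}u}\qquad(0\le u\le4V_j).
\end{equation}
By \eqref{density}, $\sum_{m\in\cM}m^{-1+3\kappa}$ converges, so \eqref{upper} follows. Taking $m=m_j$ and $u=u_j$ in \eqref{pm}, and recalling that $\kappa\le\frac16$, we get $(\alpha_{j+r}-\alpha_j)u_j\ge\frac12\log m_j$. This gives the lower bound for $g_j$, since $m_j\ge64$ by \eqref{coeff}. Finally, the series $\sum_j(\alpha_{j+r}-\alpha_j)$ has positive terms and telescopes. It converges because $\alpha_j\le1$.
\end{proof}

Next we show that, on most of $I_j$, the average $Y(u)$ is within a factor $e^{O(g_j)}$ of the bound \eqref{upper}.

\begin{lem}\label{lower}
There is a constant $c_1>0$ such that, for all $j\ge1$ and all real $y$,
\[
\m\{u\in I_j:\ Y(u)\le e^{\alpha_{j+r}u-y}\}\ll V_je^{-c_1y/g_j}.
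\]
\end{lem}

\begin{proof}
Write $\alpha=\alpha_{j+r}$, $g=g_j$, $m=m_j$, $n=\#Z_m$ and $f(u)=p_m(u)e^{-\alpha u}$. Then $n\le2C_1g$ and $|f(u_j)|\ge e^{-g}$. By Lemma \ref{bands}(ii), $Y(u)e^{-\alpha u}\ge e^{-2Cg}|f(u)|$. A change of $y$ by $O(g)$ affects only the implied constant in the lemma. It therefore suffices to prove the stated bound for the set
\[
E=\{u\in I_j:\ |f(u)|\le e^{-y}\}.
\]
We may assume that $\m(E)>0$, and that $y\ge C_2g$ for a large constant $C_2$.

Apply Proposition \ref{split} to $p_m$ with $V=V_{j+r}$ and with $2y$ in place of $y$. Note that $V\ge4V_{j+1}$. Write $f=f_++f_0+f_-$, where $f_+$ contains the terms with $\re\rho>\alpha'$ and $f_-$ those with $\re\rho<\alpha-y/V_j$. On $I_j$, the proposition and \eqref{coeff} give
\[
|f_+|\le\exp\left(\tfrac14(2y+4n)+6n-2y\right)\le e^{7n-y},\qquad|f_-|\le e^{-y}.
\]
Hence $|f_0|\le3e^{7n-y}$ on $E$, while $|f_0(u_j)|\ge\frac12e^{-g}$ if $C_2$ is large. The exponents of $f_0$ have real parts of modulus at most $(y+n)/V_j$, and $\m(I_j)=V_j/4$. By \eqref{Nazarov},
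\[
\tfrac12e^{-g}\le e^{(y+n)/4}\left(\frac{C_0V_j}{\m(E)}\right)^n\cdot3e^{7n-y}.
\]
If $C_2$ is large, this implies $(C_0V_j/\m(E))^n\ge e^{y/2}$. Thus $\m(E)\le C_0V_je^{-y/(4C_1g)}$.
\end{proof}

\subsection{Completion of the proof}

Let $j$ be large, $u\in I_j$ and $\alpha=\alpha_{j+r}$, so that $\sigma_0+2\eps_0\le\alpha\le1$. By \eqref{EF1} and \eqref{upper}, $v\Delta(v)\ll e^{\alpha v}$ for $8\le v\le4V_j$. For $v>4V_j$ we use Chebyshev's bound $v\Delta(v)\ll e^v$, so this range contributes $O(e^{2u-4V_j})=O(1)$ to the integral in Lemma \ref{positive}. That lemma and \eqref{w} now give
\[
Y(u)\ll e^{\alpha u}\big(\mu(u)+e^{-\eps_0V_j}\big).
\]
By Lemma \ref{lower},
\begin{equation}\label{mu}
\m\{u\in I_j:\ \mu(u)\le e^{-y}\}\ll V_je^{-c_1y/g_j}\qquad(0\le y\le\eps_0V_j).
\end{equation}

Put $D(u)=u-\log\m(P(e^u))\in[0,\infty]$. We must show that $\int^\infty D(u)u^{-2}du$ converges. Suppose that $\mu(u)>e^{-y}$ with $y\ge0$. The range $|v-u|>4y+12$ contributes at most $8e^{-y-3}<\frac12e^{-y}$ to $\mu(u)$. So the set of $v$ with $|v-u|\le4y+12$ and $\Delta(v)>0$ has measure at least $\frac12e^{-y}$. Its image under $v\mapsto e^v$ lies in $P$ and has measure at least $\frac12e^{u-5y-12}$. Therefore
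\[
D(u+4y+12)\le9y+25 .
\]
If $y\le\eps_0V_j$ and $j$ is large, then $4y+12\le\m(I_j)$. Applying \eqref{mu} to $I_j$ and $I_{j+1}$, and writing $g_j^*=g_j+g_{j+1}$, we deduce that
\begin{equation}\label{tail}
\m\{u\in I_{j+1}:\ D(u)>9y+25\}\ll V_je^{-c_1y/g_j^*}\qquad(0\le y\le\eps_0V_j).
\end{equation}
By Lemma \ref{growth}, $g_j^*=o(V_j)$. So \eqref{tail} with $y=\eps_0V_j$ shows that $D$ is finite somewhere. Hence $P$ has positive measure, and $D(u)\le2u$ for large $u$. Integrating \eqref{tail} over $y$, we now get, for large $j$,
\[
\int_{I_{j+1}}D(u)\,du\ll V_jg_j^*+V_j^2\exp(-c_1\eps_0V_j/g_j^*)\ll V_jg_j^* .
\]
Thus $\int^\infty D(u)u^{-2}du\ll\sum_jg_j^*/V_j<\infty$, which is \eqref{logint}.

Finally, $D(v)\ge D(u)-(u-v)$ for $v\le u$. If $D(u)\ge2\eps u$ with $0<\eps<1$, then the interval $[(1-\eps)u,u]$ contributes at least $\eps^2$ to $\int D(v)v^{-2}dv$. This is impossible for large $u$. Hence $D(u)=o(u)$, that is, $\m(P(X))=X^{1-o(1)}$. \qed

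\section{Proof of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
As shown at the start of Section \ref{sec:T2}, we may assume that the supremum $\Theta$ is not attained. We keep the notation of that section. Put $\eps=\Theta-\sigma_0\le\frac14$ and $\beta=\Theta-\eps/4$. The function $S(v)e^{-\beta v}$ is unbounded for $v\ge0$. Otherwise $Y(u)\ll e^{\beta u}$ for $u\ge0$, and Lemma \ref{bands}(ii) would contradict \eqref{fixedm} for any $m$ with $\beta_m>\beta$.

We choose a peak of $S$ in the manner of P\'olya. For large $U$, let $u$ be a point where $|S(v)|\min(e^{-\beta(v-U)},e^{-3(v-U)/2})$ attains its maximum over $v\ge0$, and put $M=|S(u)|$. Then
\[
Me^{-\beta u}\ge\max_{0\le v\le U}|S(v)|e^{-\beta v}\to\infty\qquad(U\to\infty).
\]
So $u\to\infty$, and $M\ge e^{\beta u}$ for large $U$. Maximality also gives
\[
|S(v)|\le M\max\big(e^{\beta(v-u)},e^{3(v-u)/2}\big)\qquad(v\ge0).
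\]
By \eqref{EF1}, the same bound holds for $v\Delta(v)$ when $v\ge8$, up to a constant factor. Lemma \ref{positive} and \eqref{w} yield
\begin{equation}\label{peak}
Y(u)\ll M\mu(u)+u^2e^{\sigma_0u}.
\end{equation}

Let $T=e^{\eps u}$ and $n=N(T)\ll e^{\eps u/3}$. Let $p$ be the part of $S$ with $|\im\rho|\le T$, which has at most $n$ terms. Since $c(\rho)\ll\log|\rho|$ on $Z$, we have for $|v-u|\le1$
\[
S(v)-p(v)\ll e^{\Theta u}T^{-2/3}\log T=o(M/n).
\]
Likewise $u^2e^{\sigma_0u}=o(M/n)$. By \eqref{BE},
\[
Y(u)\gg\int_{u-1}^{u+1}|S(v)|\,dv\ge\frac{|p(u)|}{8n}-o(M/n)\gg\frac Mn,
\]
and \eqref{peak} gives $\mu(u)\gg1/n$.

For $l\in\mathbb Z$, let $\nu_l\le1$ be the measure of the set of $v\in[u+l,u+l+1]$ with $\Delta(v)>0$. Since $\mu(u)\ll\sum_le^{-|l|/4}\nu_l$, there is an $l$ with $\nu_l\gg e^{|l|/8}/n$. In particular $|l|\le8\log n+O(1)\le\frac23u+O(1)$. Hence $X=e^{u+l+1}$ exceeds $T$ when $u$ is large, and
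\[
\m(P(X))\ge e^{u+l}\nu_l\gg X/n\ge X/N(X).
\]
Letting $U\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Delta(u)=\pm(\pi(e^u)-\li(e^u))$ for $u\ge\log2$, and $\Delta(u)=0$ otherwise. If $\rho$ is a nontrivial zero of $\zeta(s)$ of multiplicity $m(\rho)$, put $c(\rho)=\mp m(\rho)$; put $c(\rho)=0$ for all other $\rho$. Then $\Psi(u)=\pm(\theta(e^u)-e^u)+O(1)$ for $u\ge\log2$. The estimates \eqref{local} and \eqref{density} hold for $\zeta(s)$, and Lemma \ref{EF} follows as before from the explicit formula for $\psi(x)$. Apart from the bound $v\Delta(v)\ll e^v$, which also holds here, Sections \ref{sec:T1} and \ref{sec:T2} use no other arithmetic information.

Part (ii) is therefore the case of \eqref{goal} with a single function, $c_\chi=\pm1$ and $\tau_\chi=\mp i\pi/2$, for which $Q(1)=1$.

For part (i), suppose first that the Riemann Hypothesis is false. Then $\Theta>\frac12$, and $c(\Theta)=0$ because $\zeta(s)$ has no positive real zeros, so the proof of Theorem \ref{T2} applies. If the Riemann Hypothesis is true, then $\m(P_\pm(X))\gg X$ for large $X$ by Kaczorowski's theorem \cite{Ka}, and both assertions are immediate.
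\end{proof}

\end{document}
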